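\documentclass[11pt]{article}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\Dom}{\mathsf{Dom}}
\newcommand{\Ai}{\mathsf{Ai}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\ind}{ind}

\title{Counting the bound states of a broken $\delta$-interaction\\ by domain monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the asymptotic formula of Duch\^ene and Raymond for the number of bound states of a $\delta$-interaction on a broken line with small angle. The operator is compared directly with half-strip problems whose variables separate. This yields an explicit remainder and removes their condition on the distance to the threshold. As complements, we count the whole discrete spectrum and recover their two theorems on the lowest eigenpairs.
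\end{abstract}

\section{Motivation and results}

\subsection{Motivation}

\subsubsection{Why count the bound states again?}
An attractive $\delta$-interaction on a bent line has eigenvalues below its essential spectrum~\cite{EI01}. For two half-lines meeting at an angle $2\theta$, Exner and N\v{e}mcov\'a~\cite{EN03} showed that their number grows at least like a multiple of $1/\theta$ as $\theta\to0$. This number is finite for each $\theta$ (see Khalile and Pankrashkin~\cite{KP18}). It is also the number of eigenvalues that a corner of a closed curve produces at strong coupling (see Benhellal, K\"orner and Pankrashkin~\cite{BKP25}).

Duch\^ene and Raymond~\cite[Theorem 1.7]{DR14} found the leading term of the counting function, at energies which may approach the threshold as $\theta\to0$. Their proof is a Born--Oppenheimer reduction. They project on the ground state of a double $\delta$-well, bound the derivative of this state with respect to the position of the wells, and control the resulting commutator and the orthogonal component. They then prove a Weyl law with moving threshold for the one-dimensional operators so obtained. Reductions of this kind were developed further in~\cite{KRRS18} and applied in~\cite{CPS25} to the lowest eigenvalues for two crossing lines. The purpose of this note is to show that the count needs no such reduction.

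\subsubsection{Definition of the main operator}
A dilation allows us to take the coupling constant equal to $1$. For $\theta\in(0,\frac\pi2)$, let $\mathcal H_\theta$ be the self-adjoint operator in $L^2(\R^2)$ associated with
\[
\mathcal Q_\theta(\psi)=\int_{\R^2}|\nabla\psi|^2\dx u\dx v-\int_\R|\psi(|s|\cos\theta,s\sin\theta)|^2\dx s,\qquad\psi\in H^1(\R^2).
\]
This form is closed and semi-bounded~\cite{BEKS94}, and the essential spectrum of $\mathcal H_\theta$ is $[-\frac14,+\infty)$, see~\cite{EI01}. We take no other property of $\mathcal H_\theta$ from the literature.

Throughout the paper, $h=\tan\theta$. The results of~\cite{DR14} are stated for the operator $\mathfrak H_h$ associated with
\[
\mathfrak Q_h(\psi)=\int_{\R^2}\left(h^2|\partial_x\psi|^2+|\partial_y\psi|^2\right)\dx x\dx y-\int_\R|\psi(|s|,s)|^2\dx s,\qquad\psi\in H^1(\R^2).
\]
The change of variables $x=hu/\cos\theta$, $y=v/\cos\theta$ gives the unitary equivalence
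\begin{equation}\label{equiv}
\mathcal H_\theta\simeq(1+h^2)\,\mathfrak H_h.
\end{equation}

\subsection{Main results and organization of the paper}

\begin{notation}
We write $\mathcal N(\mathfrak H,E)$ for the number of eigenvalues of $\mathfrak H$ in $(-\infty,E]$, with multiplicity, and $a_+=\max\{a,0\}$. Let $W$ be the Lambert function, that is, the inverse of $w\mapsto we^w$ on $[0,+\infty)$. For $x\geq0$ and $d\geq0$ we set
\[
\kappa(x)=\frac12+\frac{W(xe^{-x})}{2x},\qquad p_d(x)=\sqrt{\left(\kappa(x)^2-\tfrac14-d\right)_+},\qquad I(d)=\int_0^{+\infty}p_d(x)\dx x,
\]
with $\kappa(0)=1$ by continuity.
\end{notation}

Here is the main statement.

\begin{theorem}\label{number}
For all $\theta\in(0,\frac\pi2)$ and all $d>0$,
\begin{equation}\label{explicit}
\left|\mathcal N\left(\mathcal H_\theta,-\frac14-d\right)-\frac{I(d)}{\pi h}\right|\leq1+2\sqrt{\frac{\ln(1+1/d)}{\pi h}}.
\end{equation}
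Consequently, if $C(h)\geq0$ and $C(h)\to C_0$ as $h\to0$, then
\begin{equation}\label{weyl}
\lim_{h\to0}\ \pi h\,\mathcal N\left(\mathfrak H_h,-\frac14-C(h)\right)=\int_0^{+\infty}\sqrt{\left(-\frac14-C_0+\left(\frac12+\frac{W(xe^{-x})}{2x}\right)^2\right)_+}\dx x.
\end{equation}
\end{theorem}

\begin{remark}
Formula~\eqref{weyl} is~\cite[Theorem 1.7]{DR14}, where it is assumed that $C(h)\geq M_0h$ for a suitable $M_0>0$. It is written there as $\mathcal N\sim I(C_0)/(\pi h)$, which is the same statement when $I(C_0)>0$, that is, when $C_0<\frac34$. For $C_0>\frac34$ both sides vanish for small $h$, by Proposition~\ref{stairs} below. For $C_0=\frac34$ the equivalence has to be read as~\eqref{weyl}.
\end{remark}

The next three theorems are complements, and play no role in the proof of Theorem~\ref{number}. The first one reaches the threshold itself. To our knowledge, it and the bound~\eqref{explicit} are new.

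\begin{theorem}\label{total}
As $\theta\to0$, the total number of discrete eigenvalues of $\mathcal H_\theta$ is equivalent to $I(0)/(\pi h)$.
\end{theorem}

The other two are~\cite[Theorems 1.11 and 1.13]{DR14}, the latter with an explicit constant.

\begin{notation}
Let $\lambda_n(h)$ be the $n$-th eigenvalue of $\mathfrak H_h$. Let $z_\Ai(n)$ be the $n$-th Dirichlet eigenvalue of $-\partial_s^2+s$ on $(0,+\infty)$, so that the numbers $-z_\Ai(n)$ are the zeros of the Airy function.
\end{notation}

\begin{theorem}\label{airy}
For each $n\geq1$, we have $\lambda_n(h)=-1+2^{2/3}z_\Ai(n)h^{2/3}+O(h)$ as $h\to0$.
\end{theorem}

\begin{theorem}\label{tensor}
Let $\Pi_0$ be the orthogonal projection on $e^{-|y|}$ in the variable $y$. For all $h>0$, every eigenpair $(\lambda,\psi)$ of $\mathfrak H_h$ below the essential spectrum satisfies
\[
\|\psi-\Pi_0\psi\|^2_{L^2(\R^2)}\leq2(1+\lambda)\|\psi\|^2_{L^2(\R^2)}.
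\]
In particular, the factor on the right is $O(h^{2/3})$ when $\lambda\leq-1+O(h^{2/3})$.
\end{theorem}

\paragraph{Philosophy of the proofs}
By symmetry, we may work in a half-plane containing one branch of the broken line. At an energy $E<0$, the density $|\nabla\psi|^2-E|\psi|^2$ is non-negative. Removing a part of the domain while keeping the whole branch therefore decreases the form $\mathcal Q_\theta-E$. So the boundary of the half-plane can be replaced by a staircase on either side of it, without any error term. On each step the variables separate, and the counting function is caught between two Riemann sums of the monotone function $p_d$.

The tools are classical. The monotonicity just described is the one known for sloshing eigenvalues, where it is also used to compare a domain with a cylinder (see~\cite[Sections 2 and 3]{BKPS10}). The inclined half-plane appears in~\cite{P15} for the broken line and in~\cite{LOB16} for cones. Cutting into steps is Dirichlet--Neumann bracketing~\cite[Section XIII.15]{RS78}, which~\cite{DR14} applies to the reduced one-dimensional operators. Our point is that monotonicity lets one apply it to the original operator at once.

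\paragraph{Organization of the paper}
Section~\ref{S2} computes the transverse eigenvalue and Section~\ref{S3} proves Theorem~\ref{number}. Theorems~\ref{total}, \ref{airy} and~\ref{tensor} are proved in Section~\ref{S4}.

\section{A $\delta$-well near a Neumann wall}\label{S2}
For $x\geq0$, let $\mathfrak D_x$ be the operator in $L^2(-x,+\infty)$ associated with
\[
\fq_x(g)=\int_{-x}^{+\infty}|g'(t)|^2\dx t-|g(0)|^2,\qquad g\in H^1(-x,+\infty).
\]
It is the even part of the double $\delta$-well, and the following computation is standard (see~\cite[Chapter II.2]{AGHH88} and~\cite[Section 2]{DR14}).

\begin{proposition}\label{well}
The negative spectrum of $\mathfrak D_x$ consists of the simple eigenvalue $-\kappa(x)^2$. The function $\kappa$ is decreasing, and $0<\kappa(x)^2-\frac14\leq e^{-x}$.
\end{proposition}

\begin{proof}
The form $\fq_x$ is non-negative on the hyperplane $\{g(0)=0\}$, so the negative spectral subspace has dimension at most one. For $k>0$, the function equal to $\cosh(k(t+x))/\cosh(kx)$ on $[-x,0]$ and to $e^{-kt}$ on $[0,+\infty)$ is an eigenfunction, with eigenvalue $-k^2$, provided that
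\[
k\,(1+\tanh kx)=1.
\]
The left-hand side increases with $k$ and with $x$. It is less than $1$ at $k=\frac12$ and at least $1$ at $k=1$. Hence there is a unique root $k\in(\frac12,1]$, which decreases with $x$ and equals $1$ at $x=0$. The equation also reads $2k-1=e^{-2kx}$, so $w=(2k-1)x$ satisfies $we^w=xe^{-x}$. Thus $k=\kappa(x)$. Finally, $k^2-\frac14=\frac12(k+\frac12)e^{-2kx}\leq e^{-x}$.
\end{proof}

It follows that $p_d$ is non-increasing and that $p_d(x)\leq e^{-x/2}$. By dominated convergence, $I$ is continuous on $[0,+\infty)$. Moreover, if $d>0$,
\begin{equation}\label{support}
p_d(x)=0\quad\text{for }x\geq X_d:=\ln(1+1/d).
\end{equation}

\section{Spectral reductions}\label{S3}

\begin{notation}
The index $\ind\fa$ of a quadratic form $\fa$ is the supremum of the dimensions of the subspaces on which $\fa$ is negative definite.
\end{notation}

By the min-max principle, the index of a closed semi-bounded form is the dimension of the negative spectral subspace of its operator. In particular, it is additive over direct sums. We shall use the following comparison: if $T:\Dom(\fa)\to\Dom(\mathfrak b)$ is any linear map, then
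\begin{equation}\label{compare}
\mathfrak b(T\psi)\leq\fa(\psi)\ \text{ for all }\psi\quad\Longrightarrow\quad\ind\fa\leq\ind\mathfrak b.
\end{equation}
Indeed, if $\fa$ is negative definite on $G$, then $T$ is injective on $G$ and $\mathfrak b$ is negative definite on $TG$.

\subsection{Reduction to a half-plane}
In the rotated coordinates $s=u\cos\theta+v\sin\theta$, $t=-u\sin\theta+v\cos\theta$, the half-plane $\{v>0\}$ and the branch that it contains are
\[
\Omega=\{(s,t):t>-hs\},\qquad\Gamma=\{(s,0):s>0\}.
\]

\begin{notation}
Fix $d\geq0$. Let $\nu(d)$ be the dimension of the spectral subspace of $\mathcal H_\theta$ for the open interval $(-\infty,-\frac14-d)$. For a polygonal domain $\omega$, possibly unbounded, we set
\[
\fa_\omega(\psi)=\int_\omega\left(|\nabla\psi|^2+\left(\tfrac14+d\right)|\psi|^2\right)\dx s\dx t-\int_{\Gamma\cap\overline\omega}|\psi|^2\dx s,\qquad\psi\in H^1(\omega).
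\]
\end{notation}

\begin{lemma}\label{half}
We have $\nu(d)=\ind\fa_\Omega$. The eigenfunctions of $\mathcal H_\theta$ below $-\frac14$ are even in $v$.
\end{lemma}

\begin{proof}
The operator $\mathcal H_\theta$ splits into its even and odd parts with respect to $v$. For $\psi$ of either parity, $\mathcal Q_\theta(\psi)+(\frac14+d)\|\psi\|^2=2\fa_\Omega(\psi)$. If $\psi$ is odd, its restriction to $\Omega$, extended by zero, lies in $H^1(\R^2)$. The inequality
\[
|g(0)|^2\leq\int_\R|gg'|\dx t\leq\int_\R\left(|g'|^2+\tfrac14|g|^2\right)\dx t,\qquad g\in H^1(\R),
\]
applied for almost every $s>0$, then gives $\fa_\Omega(\psi)\geq0$. So only the even part has spectrum below $-\frac14$. Restriction to $\Omega$ maps the even functions of $H^1(\R^2)$ bijectively onto $H^1(\Omega)$, which concludes the proof.
\end{proof}

\subsection{Reduction to half-strips}
Consider a half-strip $R=(a,a+\ell)\times(-x,+\infty)$, with $a,x\geq0$ and $\ell>0$. A cosine expansion in $s$ turns the operator of $\fa_R$ into the direct sum of the operators
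\[
\mathfrak D_x+\left(\frac{\pi m}{\ell}\right)^2+\frac14+d,\qquad m=0,1,2,\dots
\]
By Proposition~\ref{well}, such an operator has exactly one negative eigenvalue if $\pi m/\ell<p_d(x)$, and is non-negative otherwise. Let $\fa_R^0$ be the restriction of $\fa_R$ to the functions vanishing at $s=a$ and $s=a+\ell$. A sine expansion gives the same decomposition for $\fa_R^0$, without the term $m=0$. Therefore
\begin{equation}\label{strip}
\ind\fa_R=\left\lceil\frac{\ell\,p_d(x)}{\pi}\right\rceil,\qquad\ind\fa_R^0\geq\left\lceil\frac{\ell\,p_d(x)}{\pi}\right\rceil-1.
\end{equation}

\begin{proposition}\label{stairs}
Let $d>0$ and $\ell>0$. Set $N_j=\lceil\ell\,p_d(jh\ell)/\pi\rceil$ and $J=\lceil X_d/(h\ell)\rceil$. Then
\[
\sum_{j=1}^{J}(N_j-1)\leq\nu(d)\leq\sum_{j=0}^{J-1}N_j.
\]
\end{proposition}

\begin{proof}
For $j\geq0$, the slice $\Omega_j=\Omega\cap\{j\ell<s<(j+1)\ell\}$ satisfies $R_j^-\subset\Omega_j\subset R_j^+$, where
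\[
R_j^-=(j\ell,(j+1)\ell)\times(-jh\ell,+\infty),\qquad R_j^+=(j\ell,(j+1)\ell)\times(-(j+1)h\ell,+\infty).
\]
The closures of these three sets contain the same part of $\Gamma$, and the first integrand in $\fa_\omega$ is non-negative. Restricting a function from one of these sets to a smaller one thus decreases the form.

For the upper bound, let $\psi\in H^1(\Omega)$. Then
\[
\fa_\Omega(\psi)\geq\sum_{j\geq0}\fa_{R_j^-}(\psi)\geq\sum_{j=0}^{J-1}\fa_{R_j^-}(\psi),
\]
since the forms with $j\geq J$ have index $N_j=0$, by~\eqref{support} and~\eqref{strip}. We conclude with~\eqref{compare}, \eqref{strip} and Lemma~\ref{half}.

For the lower bound, take $\varphi_j\in\Dom(\fa^0_{R_j^+})$ for $0\leq j<J$. The function $\psi$ equal to $\varphi_j$ on $\Omega_j$ and to zero on the rest of $\Omega$ belongs to $H^1(\Omega)$, and
\[
\fa_\Omega(\psi)=\sum_{j=0}^{J-1}\fa_{\Omega_j}(\varphi_j)\leq\sum_{j=0}^{J-1}\fa^0_{R_j^+}(\varphi_j).
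\]
Since $\ind\fa^0_{R_j^+}\geq N_{j+1}-1$, we conclude again with~\eqref{compare}.
\end{proof}

\paragraph{Proof of Theorem~\ref{number}}
As $p_d$ is non-increasing and $p_d(0)\leq1$, we have
\begin{equation}\label{riemann}
I(d)-h\ell\leq h\ell\sum_{j\geq1}p_d(jh\ell)\leq h\ell\sum_{j\geq0}p_d(jh\ell)\leq I(d)+h\ell.
\end{equation}
The terms with $j\geq J$ vanish, so Proposition~\ref{stairs} gives
\[
\left|\nu(d)-\frac{I(d)}{\pi h}\right|\leq\frac\ell\pi+J\leq\frac\ell\pi+\frac{X_d}{h\ell}+1.
\]
The choice $\ell=\sqrt{\pi X_d/h}$ proves~\eqref{explicit} with $\nu(d)$ in place of $\mathcal N(\mathcal H_\theta,-\frac14-d)$. The latter is the limit of $\nu(d')$ as $d'\nearrow d$, so~\eqref{explicit} follows by continuity of $I$.

Finally, by~\eqref{equiv}, we have $\mathcal N(\mathfrak H_h,-\frac14-C(h))=\mathcal N(\mathcal H_\theta,-\frac14-d)$ with $d=\frac{h^2}{4}+(1+h^2)C(h)$. Since $d\geq h^2/4$, the right-hand side of~\eqref{explicit} is $O(\sqrt{|\ln h|/h})=o(1/h)$. Since $d\to C_0$, we have $I(d)\to I(C_0)$. This proves~\eqref{weyl}.\qed

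\section{Models in dimension one}\label{S4}
We turn to the complements. They only require projections on fixed exponentials, which commute with $\partial_s$. For $k>0$ we set
\[
P_kg=\sqrt{2k}\int_0^{+\infty}g(t)e^{-kt}\dx t,\qquad\text{so that}\qquad|P_kg|^2\leq\int_0^{+\infty}|g|^2\dx t.
\]

\begin{lemma}\label{proj}
Let $x\geq0$ and $g\in H^1(-x,+\infty)$, and let $\|g\|$ be its norm in $L^2(-x,+\infty)$. Then
\begin{align}
\fq_x(g)&\geq-|P_1g|^2,\label{p0}\\
\fq_x(g)+\tfrac14\|g\|^2&\geq-e^{-x}|P_{1/2}\,g|^2,\label{p1}\\
\fq_x(g)+\|g\|^2&\geq V(x)|P_1g|^2,\qquad\text{where }V(x)=\frac{4\tanh x}{2+\tanh x}.\label{p2}
\end{align}
\end{lemma}

\begin{proof}
By Proposition~\ref{well}, the negative spectrum of $\mathfrak D_0$ is the eigenvalue $-1$, with normalized eigenfunction $\sqrt2e^{-t}$. Since $\fq_x(g)\geq\fq_0(g)$, we get~\eqref{p0}.

Next, an integration by parts gives $P_k(g'+kg)=2kP_kg-\sqrt{2k}\,g(0)$. Hence
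\[
\int_0^{+\infty}\left(|g'|^2+k^2|g|^2\right)\dx t=k|g(0)|^2+\int_0^{+\infty}|g'+kg|^2\dx t\geq k|g(0)|^2+2k\left|\sqrt{2k}P_kg-g(0)\right|^2.
\]
For a given value of $g(0)$, the same integral over $(-x,0)$ is minimized by a multiple of $\cosh(k(t+x))$, and its minimum is $k\tanh(kx)|g(0)|^2$. With $a=2k$ and $b=k(1+\tanh kx)-1$, we obtain
\[
\fq_x(g)+k^2\|g\|^2\geq a\left|\sqrt a\,P_kg-g(0)\right|^2+b|g(0)|^2\geq\frac{a^2b}{a+b}|P_kg|^2,
\]
where the last step is a minimization over $g(0)$, valid when $a+b>0$. For $k=\frac12$ we have $a=1$ and $b=-1/(e^x+1)$, which gives~\eqref{p1}. For $k=1$ we have $a=2$ and $b=\tanh x$, which gives~\eqref{p2}.
\end{proof}

\subsection{Total number of bound states}

\paragraph{Proof of Theorem~\ref{total}}
We have to estimate $\nu(0)$. Theorem~\ref{number} with $d=h$ shows that $\liminf_{h\to0}\pi h\,\nu(0)\geq I(0)$. For the upper bound, let $h<1$ and take
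\[
d=0,\qquad\ell=h^{-1/2},\qquad J=\left\lceil\frac{2|\ln h|}{h\ell}\right\rceil,\qquad S=J\ell,\qquad\omega=\Omega\cap\{s>S\}.
\]
Given $\psi\in H^1(\omega)$, set $f(s)=P_{1/2}\,\psi(s,\cdot)$. Then $f\in H^1(S,+\infty)$ and, by~\eqref{p1},
\[
\fa_\omega(\psi)\geq\int_S^{+\infty}\left(|f'|^2-e^{-hs}|f|^2\right)\dx s.
\]
If $f(S)=0$, the right-hand side is non-negative, because
\[
|f(s)|^2\leq(s-S)\|f'\|^2_{L^2(S,+\infty)}\qquad\text{and}\qquad\int_S^{+\infty}(s-S)e^{-hs}\dx s=h^{-2}e^{-hS}\leq1.
\]
Thus $\ind\fa_\omega\leq1$. As in the proof of Proposition~\ref{stairs}, $\fa_\Omega(\psi)\geq\fa_\omega(\psi)+\sum_{j=0}^{J-1}\fa_{R_j^-}(\psi)$ for $\psi\in H^1(\Omega)$. Both~\eqref{strip} and~\eqref{riemann} hold for $d=0$, so
\[
\nu(0)\leq1+\frac{I(0)}{\pi h}+\frac\ell\pi+J=\frac{I(0)}{\pi h}+O\left(h^{-1/2}|\ln h|\right),
\]
and the theorem follows.\qed

\subsection{Low lying spectrum}

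\subsubsection{Proof of Theorem~\ref{airy}}
We fix $n$ and take $h$ small; constants may depend on $n$. The $n$-th eigenvalue $\Lambda_n$ of $\mathcal H_\theta$ exists by Theorem~\ref{number}. Set $\eps_n=(2h)^{2/3}z_\Ai(n)$. By~\eqref{equiv}, it suffices to prove that $\Lambda_n=-1+\eps_n+O(h)$. We use $\fa_\Omega$ with $d=\frac34-\eps$, for a small $\eps>0$. By Lemma~\ref{half},
\[
\Lambda_n<-1+\eps\quad\Longleftrightarrow\quad\ind\fa_\Omega\geq n.
\]

\emph{Upper bound.} Let $f$ lie in the span of the first $n$ Dirichlet eigenfunctions of $-\partial_s^2+2hs$ on $(0,+\infty)$. These are rescaled Airy functions, and scaling gives
\[
\int_0^{+\infty}\left(|f'|^2+2hs|f|^2\right)\dx s\leq\eps_n\|f\|^2,\qquad\int_0^{+\infty}s|f'|^2\dx s\leq Ch^{1/3}\|f\|^2.
\]
Define $\psi\in H^1(\Omega)$ by $\psi(s,t)=f(s)e^{-t_+}$ for $s>0$ and by zero for $s\leq0$. Integrating in $t$, we find
\[
2\fa_\Omega(\psi)=\int_0^{+\infty}\left((1+2hs)\left(|f'|^2-\eps|f|^2\right)+2hs|f|^2\right)\dx s\leq\left(\eps_n+2Ch^{4/3}-\eps\right)\|f\|^2.
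\]
For $\eps=\eps_n+h$ this is negative unless $f=0$. Hence $\Lambda_n<-1+\eps_n+h$.

\emph{Lower bound.} Let $0<\eps\leq\eps_n$ and $\psi\in H^1(\Omega)$, and set $f(s)=P_1\psi(s,\cdot)$ for $s\geq0$. Adding $\eps$ times~\eqref{p0} to $1-\eps$ times~\eqref{p2}, we get
\[
\fa_{\Omega\cap\{s>0\}}(\psi)\geq\int_0^{+\infty}\left(|f'|^2+\big((1-\eps)V(hs)-\eps\big)|f|^2\right)\dx s.
\]
The sector $\Omega\cap\{s<0\}$ is parametrized by $(-r\cos\theta,t+r\sin\theta)$ with $r,t>0$, and the Jacobian is $\cos\theta$. The inequality $\int_0^{+\infty}(|\varphi'|^2+|\varphi|^2)\dx r\geq|\varphi(0)|^2$ then yields
\[
\fa_{\Omega\cap\{s<0\}}(\psi)\geq(1-\eps)\cos\theta\int_0^{+\infty}|\psi(0,t)|^2\dx t\geq\frac12|f(0)|^2.
\]
We extend $f$ to $[-2,0]$ by $f(s)=(1+\frac s2)f(0)$, so that $f(-2)=0$ and $\int_{-2}^0|f'|^2\dx s=\frac12|f(0)|^2$. Setting $V=0$ on $(-\infty,0)$, we obtain
\begin{equation}\label{model}
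\fa_\Omega(\psi)\geq\int_{-2}^{+\infty}\left(|f'|^2+\big((1-\eps)V(hs)-\eps\big)|f|^2\right)\dx s.
\end{equation}

It remains to linearize $V$, which we do by the usual IMS localization. Let $L=h^{-2/3}$. On $[0,+\infty)$ the function $V$ is increasing, and $V(x)=2x+O(x^2)$. So there is a constant $C'$, independent of $\eps\in(0,\eps_n]$, such that with $\beta=2h(1-C'h^{1/3})$,
\[
(1-\eps)V(hs)\geq\beta s\quad\text{for }-2\leq s\leq2L,\qquad(1-\eps)V(hs)\geq\eps+h\quad\text{for }s\geq L.
\]
Let $\gamma$ be the continuous function equal to $0$ for $s\leq L$, equal to $\frac\pi2$ for $s\geq2L$, and affine in between. Set $f_1=f\cos\gamma$ and $f_2=f\sin\gamma$. Then $|f_1'|^2+|f_2'|^2=|f'|^2+|\gamma'|^2|f|^2$, and $|\gamma'|^2\leq\frac{\pi^2}4h^{4/3}\leq h$. We insert this in~\eqref{model} and discard the contribution of $f_2$, which is non-negative:
\[
\fa_\Omega(\psi)\geq\int_{-2}^{+\infty}\left(|f_1'|^2+(\beta s-\eps-h)|f_1|^2\right)\dx s.
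\]
The $n$-th Dirichlet eigenvalue of $-\partial_s^2+\beta s$ on $(-2,+\infty)$ is $\beta^{2/3}z_\Ai(n)-2\beta$. We choose
\[
\eps=\beta^{2/3}z_\Ai(n)-2\beta-h=\eps_n+O(h),
\]
which lies in $(0,\eps_n]$. Then~\eqref{compare}, applied to $\psi\mapsto f_1$, gives $\ind\fa_\Omega\leq n-1$. Hence $\Lambda_n\geq-1+\eps$.\qed

\subsubsection{Proof of Theorem~\ref{tensor}}
Let $g\in H^1(\R)$ be even and let $x>0$. Using~\eqref{p0} for the form $\fq_0$, we have
\begin{align*}
\int_\R\left(|g'|^2+|g|^2\right)\dx y-2|g(x)|^2&=2\int_0^x\left(|g'|^2+|g|^2\right)\dx y+2\int_x^{+\infty}|g'+g|^2\dx y\\
&\geq\int_0^{+\infty}|g'+g|^2\dx y=\fq_0(g)+\int_0^{+\infty}|g|^2\dx y\\
&\geq\int_0^{+\infty}|g|^2\dx y-|P_1g|^2=\frac12\|g-\Pi_0g\|^2_{L^2(\R)}.
\end{align*}
By Lemma~\ref{half}, $\psi$ is even in $y$, so this applies to $g=\psi(x,\cdot)$ for almost every $x>0$. For $x<0$ there is no interaction term, and we use $\|g\|_{L^2(\R)}\geq\|g-\Pi_0g\|_{L^2(\R)}$. Integrating in $x$ gives
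\[
(1+\lambda)\|\psi\|^2=\mathfrak Q_h(\psi)+\|\psi\|^2\geq\frac12\|\psi-\Pi_0\psi\|^2,
\]
as claimed.\qed

\end{document}
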